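# The dual Orlicz–Minkowski theorem by dilations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu, Xing and Ye proved that, for suitable $\varphi$, a measure on the sphere is a positive multiple of a dual Orlicz curvature measure exactly when it is not concentrated on a closed hemisphere. We give a one-page proof. We minimize a functional over the convex bodies containing the unit ball, and compare the minimizer with its own dilates, truncated by some of its supporting half-spaces. The proof uses no variational formula for Wulff shapes, no Lagrange multipliers and no approximation of the measure. It also gives a stronger conclusion under a weaker hypothesis.

## 1. Introduction

Let $B$ be the closed unit ball of $\mathbb R^n$ and $S$ the unit sphere. Let $\sigma$ be spherical Lebesgue measure divided by $n$. For a measure $\mu$ on $S$, write $|\mu|=\mu(S)$.

A *body* is a compact convex set $K\subset\mathbb R^n$ with the origin in its interior. Its support and radial functions,
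$$h_K(v)=\max_{x\in K}x\cdot v,\qquad \rho_K(u)=\max\{r: ru\in K\},$$
are positive and continuous on $S$. A vector $v\in S$ is a *normal* at $x\in\partial K$ if $x\cdot v=h_K(v)$.

Throughout, $\varphi:(0,\infty)\to(0,\infty)$ is continuous. The *dual Orlicz curvature measure* of $K$ is defined on Borel sets $E\subset S$ by
$$C_K(E)=\widetilde C_\varphi(K,E)=\int_{\alpha_K^*(E)}\varphi(\rho_K)\,d\sigma,$$
where $\alpha_K^*(E)$ is the set of $u\in S$ such that some normal at $\rho_K(u)u$ lies in $E$. Its total mass $|C_K|=\int_S\varphi(\rho_K)\,d\sigma$ is denoted $\widetilde V_\varphi(K)$ in [ZXY].

**Theorem A** (Zhu, Xing and Ye [ZXY, Theorem 5.1]). *Suppose that*
$$\int_1^\infty\frac{\varphi(s)}s\,ds<\infty\qquad\text{and}\qquad\int_0^1\frac{\varphi(s)}s\,ds=\infty. \tag{1}$$
*For a nonzero finite Borel measure $\mu$ on $S$, the following are equivalent.*

*(i) $\int_S(\xi\cdot v)_+\,d\mu(v)>0$ for every $\xi\in S$; that is, $\mu$ is not concentrated on a closed hemisphere.*

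*(ii) There is a body $K$ with $\mu/|\mu|=C_K/|C_K|$.*

Condition (1) restates conditions A1)–A3) of [ZXY], which are phrased in terms of $\phi(t)=\int_t^\infty\varphi(s)s^{-1}ds$.

### Previous results and proofs

Huang, Lutwak, Yang and Zhang [HLYZ] introduced the measures for $\varphi(t)=t^q$, and Zhao [Z] solved the case $q<0$. Theorem A was extended to direction-dependent weights by Xing and Ye [XY]. It was extended further by Gardner, Hug, Weil, Xing and Ye [GHWXY, Theorem 6.4] and by Huang, Xing, Ye and Zhu [HXYZ].

The simplest earlier proofs that I know are those in these papers, and they follow one scheme.

1. Prove a variational formula for the Wulff shapes $\{x:x\cdot v\le h_K(v)e^{tg(v)}\text{ for all }v\in S\}$, where $g$ is any continuous function. See [ZXY, Theorem 4.1], which rests on [HLYZ, Lemma 4.1], or [GHWXY, Theorem 5.3].
2. Solve an extremal problem with an equality constraint. This needs two estimates, one to keep the bodies bounded and one to keep the origin in their interiors.
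3. Apply the Lagrange multiplier rule.

Other methods give related results. A variant is proved in [GHXY] by solving the discrete problem and passing to a limit. Liu and Lu [LL] use a Gauss curvature flow to solve the equation without a normalizing constant, for positive Hölder densities and under pointwise conditions on the weight at $0$ and $\infty$. For the Gaussian Minkowski problem, solutions without a normalizing constant were obtained for even measures of small mass by degree theory and approximation [HXZ].

### What is new

The main contribution is a proof that omits items 1 and 3 and needs only one short estimate to find the extremal body. It establishes the following strengthening of (i)$\Rightarrow$(ii), which to my knowledge is also new. Put
$$F(t)=\int_1^t\frac{\varphi(s)}s\,ds,\qquad m=\sigma\big(\{u\in S:u_1\ge\tfrac12\}\big)\cdot\min_{[1,2]}\varphi>0 .$$

**Theorem B.** *Suppose that*
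$$F(t)=o(\log t)\quad\text{as }t\to\infty. \tag{2}$$
*If a Borel measure $\mu$ on $S$ satisfies (i) and $|\mu|<m$, then $\mu=C_K$ for some body $K\supset B$.*

The first half of (1) says that $F$ is bounded, so it implies (2). The second half of (1) is not needed.

## 2. Preliminaries

Beyond elementary convexity and measure theory, we use two textbook facts.

* **Blaschke's selection theorem** [S, Theorem 1.8.7]. A bounded sequence of nonempty compact convex sets has a subsequence converging to such a set in the Hausdorff metric.
* **Differentiability of convex functions** [R, Theorem 25.5]. A convex function $\mathbb R^n\to\mathbb R$ is differentiable almost everywhere, and its gradient is continuous on the set where it exists.

We recall why $C_K$ is a measure. The gauge $p(x)=\min\{\lambda\ge0:x\in\lambda K\}$ is convex and positively homogeneous, so it is differentiable at $\sigma$-almost every $u\in S$. Fix such a $u$, and let $v$ be a normal at $\rho_K(u)u$. Then $p(x)\ge x\cdot v/h_K(v)$ for all $x$, with equality at $x=u$. Hence $\nabla p(u)=v/h_K(v)$.

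Thus for almost every $u$ the normal at $\rho_K(u)u$ is unique, and it is given by the measurable map $\alpha_K=\nabla p/|\nabla p|$. Therefore
$$C_K(E)=\int_{\{u:\ \alpha_K(u)\in E\}}\varphi(\rho_K)\,d\sigma, \tag{3}$$
which is a finite Borel measure.

Note also that $F$ is increasing and that, for $r>0$,
$$\frac{d}{dt}F(e^tr)=\varphi(e^tr). \tag{4}$$

## 3. Proof of Theorem B

On the class $\mathcal A$ of bodies containing $B$, consider
$$J(K)=\int_S\log h_K\,d\mu-\int_S F(\rho_K)\,d\sigma .$$

**Step 1: $J$ attains its minimum on $\mathcal A$.**

By (i), continuity and compactness,
$$c=\min_{\xi\in S}\int_S(\xi\cdot v)_+\,d\mu(v)>0.$$
Let $K\in\mathcal A$, and let $R\xi$ be a point of $K$ farthest from the origin, with $\xi\in S$ and $R\ge1$. For $v\in S$ put $s=(\xi\cdot v)_+\in[0,1]$. Since $h_K(v)\ge\max\{1,Rs\}$, Bernoulli's inequality gives
$$2h_K(v)\ge1+Rs\ge(1+R)^s\ge R^s .$$
Taking logarithms, integrating, and using $\rho_K\le R$, we get
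$$J(K)\ge c\log R-|\mu|\log2-\sigma(S)F(R).$$
By (2), the right side tends to infinity with $R$. A minimizing sequence is therefore bounded, and a subsequence converges to a member of $\mathcal A$.

If $L,M\in\mathcal A$ are at Hausdorff distance at most $\varepsilon$, then $L\subset M+\varepsilon B\subset(1+\varepsilon)M$, and likewise $M\subset(1+\varepsilon)L$. So the support and radial functions converge uniformly along the subsequence, and the limit minimizes $J$. From now on, $K$ denotes this minimizer.

**Step 2: expanding $K$ shows that $C_K\le\mu$.**

Let $U\subset S$ be open. For $t>0$, dilate $K$ while holding fixed the supporting half-spaces whose normals are not in $U$:
$$K_t=\{x\in e^tK:\ x\cdot v\le h_K(v)\ \text{ for all }v\in S\setminus U\}.$$
Then $K\subset K_t\subset e^tK$, so $K_t\in\mathcal A$. Also $h_{K_t}\le e^th_K$ on $U$, and $h_{K_t}=h_K$ off $U$. Hence $J(K)\le J(K_t)$ gives
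$$\int_S\frac{F(\rho_{K_t})-F(\rho_K)}{t}\,d\sigma\le\mu(U). \tag{5}$$
The integrand is nonnegative, because $K\subset K_t$.

Suppose that $x=\rho_K(u)u$ has a unique normal and that this normal lies in $U$. Then $x\cdot v<h_K(v)$ for all $v$ in the compact set $S\setminus U$, so $e^tx\in K_t$ for all small $t>0$. For these $t$,
$$\rho_{K_t}(u)=e^t\rho_K(u).$$
By (4), the integrand in (5) at $u$ tends to $\varphi(\rho_K(u))$ as $t\to0^+$. Fatou's lemma and (3) now give $C_K(U)\le\mu(U)$.

Finite Borel measures on $S$ are outer regular, so $C_K(E)\le\mu(E)$ for every Borel set $E$.

**Step 3: $K$ can also be shrunk, so $|C_K|=|\mu|$.**

Suppose that $h_K(v)=1$ for some $v\in S$. Then $\rho_K(u)\,u\cdot v\le1$ for all $u\in S$, so $1\le\rho_K\le2$ on the cap $\{u:u\cdot v\ge\frac12\}$. This gives $|C_K|\ge m>|\mu|$, contrary to Step 2.

Hence $\min_S h_K>1$, and $e^tK\in\mathcal A$ for all real $t$ near $0$. By (4), the function
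$$J(e^tK)=t|\mu|+\int_S\log h_K\,d\mu-\int_SF(e^t\rho_K)\,d\sigma$$
has derivative $|\mu|-|C_K|$ at $t=0$. Differentiation under the integral is valid because $\varphi(e^t\rho_K)$ is bounded for $|t|\le1$. By minimality, this derivative is zero.

Thus $\mu-C_K$ is a nonnegative measure of total mass zero, and $\mu=C_K$. $\qquad\blacksquare$

## 4. Proof of Theorem A

**(i)$\Rightarrow$(ii).** Condition (1) implies (2). Choose $\tau\in(0,m)$ and apply Theorem B to $\tau\mu/|\mu|$. This gives a body $K$ with $C_K=\tau\mu/|\mu|$. Then $|C_K|=\tau$, and (ii) follows.

**(ii)$\Rightarrow$(i).** Put $\delta=\min h_K/\max\rho_K>0$. For almost every $u$,
$$u\cdot\alpha_K(u)=\frac{h_K(\alpha_K(u))}{\rho_K(u)}\ge\delta .$$
Given $\xi\in S$, it follows that $\xi\cdot\alpha_K(u)>0$ for almost every $u$ with $|u-\xi|<\delta$. By (3), $C_K$ gives positive mass to $\{v:\xi\cdot v>0\}$. Hence so does $\mu$, which is (i). $\qquad\blacksquare$

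## 5. Consequences and remarks

The proof of Theorem A is now complete, and it shows that the theorem holds with (2) in place of (1). In particular, it holds whenever $\varphi(t)\to0$ as $t\to\infty$, however slowly. Rescaling gives the next statement, which contains Zhao's existence theorem for $\varphi(t)=t^q$, $q<0$.

**Corollary.** *Suppose that (2) holds and that $\varphi(t)\to\infty$ as $t\to0^+$. Then every finite Borel measure satisfying (i) equals $\widetilde C_\varphi(K,\cdot)$ for some body $K$.*

*Proof.* For $r>0$ put $\varphi_r(t)=\varphi(rt)$. The corresponding primitive is $F(rt)-F(r)$, so $\varphi_r$ satisfies (2). Its constant $m$ tends to infinity as $r\to0^+$. For small $r$, Theorem B therefore gives a body $L$ with $\mu=\widetilde C_{\varphi_r}(L,\cdot)=\widetilde C_\varphi(rL,\cdot)$. $\qquad\blacksquare$

**The hypotheses.** Some bound on $|\mu|$ is needed in Theorem B. Indeed, $\varphi(t)=1/(1+t)$ satisfies (1), and for it $|C_K|<\sigma(S)$ for every body $K$. Nor can (2) be weakened to $F(t)=O(\log t)$: for $\varphi\equiv1$, every $C_K$ has mass exactly $\sigma(S)$.

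**Direction-dependent weights.** Let $\varphi(t,u)$ be positive and continuous on $(0,\infty)\times S$, and define $C_K$ with the integrand $\varphi(\rho_K(u),u)$. Put $F(t,u)=\int_1^t\varphi(s,u)s^{-1}ds$, and take the minimum defining $m$ over $[1,2]\times S$. The only change in the proofs is that $\sigma(S)F(R)$ in Step 1 becomes $\int_SF(R,u)\,d\sigma(u)$, which we assume to be $o(\log R)$. Condition C1) of [XY] makes this integral bounded. So the existence theorem of [XY] follows as well, without its condition C2).

**Comparison with the original proof.**

| Task | In [ZXY] | Here |
|---|---|---|
| Keep the origin in the interior | Uniform bound on the polar bodies, by contradiction | Built into $\mathcal A$; a two-line cap estimate shows that $\partial K$ avoids $B$ |
| Keep the bodies bounded | A second degeneration argument, following [Z] | Bernoulli's inequality |
| Differentiate the functional | Lemmas 4.1 and 4.2 and Theorem 4.1, using polarity and [HLYZ] | The one-variable identity (4) |
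| Identify the measure | Lagrange multipliers | $C_K\le\mu$ and equal total masses |
| Prove necessity | Change of variables to the surface area measure | The inequality $u\cdot\alpha_K(u)\ge\delta$ |

**Sources of the ideas.** The functional $J$ is essentially the Lagrangian of the constrained problem in [Z, ZXY]. For constant $\varphi$ it goes back to Oliker's treatment of Aleksandrov's problem [O], and functionals of this type also appear in flow proofs such as [LL]. Deducing equality of measures from an inequality and equal masses is a standard device.

The body $K_t$ is the Wulff shape of $h_Ke^{t\mathbf 1_U}$. It is thus Aleksandrov's classical deformation, in the logarithmic form of [HLYZ], with an indicator in place of a continuous function. That choice is what removes the variational formula. Along almost every ray that contributes to $C_K(U)$, the deformation is exactly a dilation for small $t$. Along the other rays, only its sign matters.
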